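\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\frkC}{\mathfrak C}
\newcommand{\bk}{\mathbf k}
\newcommand{\huaA}{\mathcal A}
\newcommand{\huaD}{\mathcal D}
\newcommand{\huaE}{\mathcal E}
\newcommand{\huaH}{\mathcal H}
\newcommand{\huaI}{\mathcal I}
\newcommand{\huaR}{\mathcal R}
\newcommand{\huaT}{\mathcal T}
\newcommand{\huaX}{\mathcal X}
\newcommand{\huaY}{\mathcal Y}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
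\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

\title[Crossed extensions of relative Rota-Baxter Lie algebras]{Enveloping algebras and crossed extensions of relative Rota-Baxter Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we first construct a basis of the enveloping algebra of a relative Rota-Baxter Lie algebra $(\g,V,T)$ in characteristic zero, and deduce that the cohomology of Jiang and Sheng is the derived functor of derivations if and only if $T$ is injective. Then we study crossed $n$-fold extensions. For $n=2$ they are classified by the third cohomology group, over any field. For each $n\geq3$ and in characteristic zero, the $(n+1)$-th cohomology group classifies them for all coefficients if and only if $\dim\ker T\leq 2$. For arbitrary $T$ we identify the group that does classify them, and we decide which $4$-cocycles come from crossed extensions. Finally, we give corresponding results for Rota-Baxter Lie algebras.
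\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

The aim of this paper is to determine, in every degree, when the cohomology of a relative Rota-Baxter Lie algebra classifies its extensions.

Rota-Baxter operators go back to the work of Baxter in probability \cite{Ba}. On Lie algebras they arise from the classical Yang-Baxter equation \cite{STS}, and the same equation led Kupershmidt to relative Rota-Baxter operators, or $\mathcal O$-operators \cite{Ku}. Lazarev, Sheng and Tang found the cohomology that governs deformations of a relative Rota-Baxter Lie algebra $A=(\g,V,T)$ \cite{LST}. Jiang and Sheng then defined representations $M$ of $A$ and cohomology groups $\huaH^n(A,M)$ \cite{JS}. They proved that $\huaH^2(A,M)$ classifies abelian extensions, and that $3$-cocycles correspond to skeletal relative Rota-Baxter Lie $2$-algebras.

These results have since been developed in several directions. Non-abelian extensions were classified in \cite{DHM,SZ}. Crossed modules carrying Rota-Baxter operators were studied in \cite{LW,ZL}. Following the associative case \cite{WZ}, Chen, Wang and Zhou recently constructed the minimal model of the operad of Rota-Baxter Lie algebras in characteristic zero, and derived the deformation complex from it \cite{CWZ}. To our knowledge, the interpretations of the cohomology by extensions obtained so far stop in degree three.

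For groups \cite{Ho,Hu}, associative algebras \cite{BM} and Lie algebras \cite{Das}, the $(n+1)$-th cohomology group classifies crossed $n$-fold extensions for every $n$. Behind this lies the fact that these cohomologies are Ext functors. Mill\`es showed that, for algebras over an operad, the obstruction to being an Ext functor is the higher homology of the cotangent complex \cite{Mi}. We compute this obstruction for every relative Rota-Baxter Lie algebra in characteristic zero. In degree $n\geq1$ it is induced from the module $(N\otimes\wedge^nN)/\wedge^{n+1}N$, where $N=\ker T$ (Theorem \ref{thm:homology}). Consequently the cohomology is the derived functor of derivations precisely when $T$ is injective (Theorem \ref{thm:ext}). Our main result (Theorem \ref{thm:main}) states that, for each fixed $n\geq3$,
\[
\huaH^{n+1}(A,M)\text{ classifies crossed $n$-fold extensions for all }M
\iff \dim\ker T\leq2 .
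\]
Thus the classification of abelian extensions in \cite{JS}, which is the case $n=1$, extends to all degrees when $\dim\ker T\leq2$. Otherwise it extends to $n=2$ (Theorem \ref{thm:H3}) and to no larger $n$. For arbitrary $T$ we classify crossed $n$-fold extensions by a hyper-Ext group (Theorem \ref{thm:crossed}), and we give an explicit equation for the $4$-cocycles that are realized by crossed extensions (Theorem \ref{thm:H4}).

Several of our tools are adapted from earlier work. The enveloping algebra is a Lie analogue of the ring of Rota-Baxter operators of Guo and Lin \cite{GL,GGQ}, and its basis is obtained by the method of Bergman \cite{Be}. We describe crossed modules by relative cocycles, as Kassel and Loday did for Lie algebras \cite{KL,Wa}. Crossed modules over operads were related to operadic cohomology in \cite{BMR}, so for Rota-Baxter Lie algebras in characteristic zero the case $n=2$ is what one expects from \cite{CWZ}. Our proof of that case uses no operads and works over any field.

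We proceed in the following order. In Section \ref{sec:U}, we introduce the enveloping algebra and find a basis of it. In Section \ref{sec:coh}, we compare the cohomology with the Ext functor. In Section \ref{sec:cm}, we prove a vanishing theorem for free objects and classify crossed modules. In Section \ref{sec:ce}, we classify crossed $n$-fold extensions and prove the main result. In Section \ref{sec:RB}, we turn to Rota-Baxter Lie algebras.

The ground field $\bk$ is arbitrary unless we assume $\ch\bk=0$, and vector spaces may have infinite dimension. We use the Poincar\'e-Birkhoff-Witt (PBW) theorem and standard homological algebra as in \cite{We}.

\section{Enveloping algebras of relative Rota-Baxter Lie algebras}\label{sec:U}

In this section, we describe representations as modules over an associative algebra. We construct a basis of this algebra and derive the freeness properties on which the later computations rest.

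\begin{defi}(\cite{JS})
\begin{enumerate}
\item[(i)] A {\bf relative Rota-Baxter Lie algebra} $A=(\g,V,T)$ consists of a Lie algebra $\g$, a $\g$-module $V$ and a linear map $T:V\to\g$ such that
\[
[Tu,Tv]=T(Tu\cdot v-Tv\cdot u),\quad\forall u,v\in V.
\]
\item[(ii)] A {\bf representation} $M=(\h,W,\huaT,\mu)$ of $A$ consists of $\g$-modules $\h,W$ and linear maps $\huaT:W\to\h$, $\mu:V\to\Hom(\h,W)$ such that, for all $x\in\g$, $u\in V$, $\alpha\in\h$, $\xi\in W$,
\begin{eqnarray}
\label{rep1}\mu(x\cdot u)\alpha&=&x\cdot\mu(u)\alpha-\mu(u)(x\cdot\alpha),\\
\label{rep2}Tu\cdot\huaT\xi&=&\huaT(Tu\cdot\xi)+\huaT\mu(u)\huaT\xi.
\end{eqnarray}
\end{enumerate}
\end{defi}

We also write $\alpha\cdot u=-\mu(u)\alpha$. The {\bf adjoint representation} is given by $\h=\g$, $W=V$, $\huaT=T$ and $\mu(u)x=-x\cdot u$. We regard $A$ and $M$ as pairs of vector spaces $(\g,V)$ and $(\h,W)$. Linear maps, kernels and exact sequences are taken componentwise, and homomorphisms are the linear maps preserving all operations.

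Let $G=U(\g)$. Grade $U(\g\ltimes V)$ by the number of factors from $V$, and let $E$ be its component of degree one. It is a $G$-bimodule, and multiplication gives $G\otimes V\cong E\cong V\otimes G$. Form the triangular matrix algebra
\[
B=\begin{pmatrix}G&0\\E&G\end{pmatrix}=Ge_0\oplus Ge_1\oplus E,\qquad E=e_1Be_0,
\]
where $e_0,e_1$ are the diagonal idempotents, and embed $G$ diagonally in $B$. Let $\tilde U$ be obtained from $B$ by freely adjoining an element $t=e_0te_1$. In other words, $\tilde U$ is the tensor algebra of the $B$-bimodule $Be_0\otimes e_1B$.

\begin{defi}
The {\bf enveloping algebra} $U$ of $A$ is the quotient of $\tilde U$ by the relations
\begin{equation}\label{eq:rel}
tut=T(u)t-tT(u),\quad\forall u\in V.
\end{equation}
\end{defi}

A left $B$-module $M$ amounts to $\g$-modules $\h=e_0M$ and $W=e_1M$ with a map $\mu$ satisfying \eqref{rep1}. If $t$ acts by $\huaT$, then \eqref{eq:rel} is \eqref{rep2}. Hence representations of $A$ are the same as left $U$-modules. In particular, there are enough injective representations.

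Denote by $\frkk$ the space $V$ with the Lie bracket $[u,v]_T=Tu\cdot v-Tv\cdot u$, and put $K=U(\frkk)$. The map $u\mapsto Tu+u$ is a Lie algebra homomorphism $\frkk\to\g\ltimes V$. Let $\tau:K\to G$ and $\nabla:K\to E$ be the components of degree zero and one of the induced map $K\to U(\g\ltimes V)$. Then $\tau$ is the algebra homomorphism extending $T$, and
\[
\nabla(u)=u,\qquad \nabla(aa')=\tau(a)\nabla(a')+\nabla(a)\tau(a'),\quad\forall u\in V,\ a,a'\in K.
\]
The subspace $N=\ker T$ is an abelian ideal of $\frkk$. Put
\[
J=NK=KN,\qquad \bar K=K/J^2,
\]
and let $\bar K^+$ be the augmentation ideal of $\bar K$. By the PBW theorem, $\tau$ identifies $K/J$ with $U(TV)$, over which $G$ is free. Since $\tau(J)=0$, we have $\nabla(J^2)=0$. So $\tau$ and $\nabla$ are defined on $\bar K$.

\begin{lem}\label{lem:inj}
If $\ch\bk=0$, then $\nabla:\bar K^+\to E$ is injective.
\end{lem}
\begin{proof}
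Choose a basis $\{z_j\}$ of $N$ and an ordered basis $\{v_i\}$ of a complement $V'$ of $N$ in $V$. The elements $y_i=Tv_i$ are linearly independent, and the ordered monomials $v^{\mathbf m}$ and $v^{\mathbf m}z_j$ form a basis of $\bar K$. Filter $E=G\otimes V$ by the PBW filtration of $G$. We have
\[
\nabla(u_1\cdots u_l)=\sum_{i=1}^l T(u_1)\cdots T(u_{i-1})\,u_i\,T(u_{i+1})\cdots T(u_l).
\]
So the basis monomials of degree $l\geq1$ are sent to elements of filtration $l-1$, with symbols
\[
v^{\mathbf m}\mapsto\sum_i\frac{\partial y^{\mathbf m}}{\partial y_i}\otimes v_i\in S^{l-1}(\g)\otimes V',\qquad
v^{\mathbf m}z_j\mapsto y^{\mathbf m}\otimes z_j\in S^{l-1}(\g)\otimes N.
\]
The second family is linearly independent. So is the first, because $g\otimes v\mapsto gT(v)$ carries it to the family $l\,y^{\mathbf m}$. The two families lie in complementary subspaces, and the lemma follows.
\end{proof}

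Assume that $\ch\bk=0$. Choose a basis of $G$ and a basis $\huaA$ of $\bar K^+$, and extend $\nabla(\huaA)$ to a basis $\nabla(\huaA)\sqcup\huaE$ of $E$. This gives bases of $B$, $Be_0=Ge_0\oplus E$ and $e_1B=Ge_1\oplus E$. A {\bf word} of length $0$ is a basis element of $B$. A word of length $m\geq1$ is a product
\[
b\,t\,\epsilon_1\,t\cdots\epsilon_{m-1}\,t\,b'
\]
with basis elements $b\in Be_0$, $\epsilon_i\in E$ and $b'\in e_1B$. The words form a basis of $\tilde U$. A word is {\bf reduced} if every $\epsilon_i$ lies in $\huaE$.

\begin{thm}\label{thm:basis}
If $\ch\bk=0$, then the reduced words form a basis of $U$.
\end{thm}
\begin{proof}
For $a\in\bar K$, put $\ell_a=\tau(a)t-t\tau(a)$ and $r_a=t\nabla(a)t-\ell_a$ in $\tilde U$. Then $r_1=0$, and
\begin{equation}\label{eq:overlap}
r_a\nabla(a')t-t\nabla(a)r_{a'}=r_{aa'}-\tau(a)r_{a'}-r_a\tau(a').
\end{equation}
Indeed, both sides are equal to $t\nabla(aa')t-\tau(a)t\nabla(a')t-t\nabla(a)t\tau(a')$. The kernel $\huaR$ of $\tilde U\to U$ is generated by the $r_u$ with $u\in V$. By \eqref{eq:overlap}, it contains every $r_a$. Hence $\huaR$ is spanned by the elements $p\,r_a\,p'$, where $a\in\huaA$ and $p\in\tilde Ue_0$, $p'\in e_1\tilde U$ are words. Such an element is the non-reduced word $p\,t\nabla(a)t\,p'$, called its leading word, plus a combination of shorter words. Let $\huaR_m$ be the span of those whose leading word has length at most $m$.

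We claim that two of these elements with the same leading word, of length $m$, are congruent modulo $\huaR_{m-1}$. If the two marked factors $t\nabla(a)t$ and $t\nabla(a')t$ share a letter $t$, this follows from \eqref{eq:overlap}. Otherwise they are separated by a word $w$, and it follows from
\[
r_a\,w\,t\nabla(a')t-t\nabla(a)t\,w\,r_{a'}=r_a\,w\,\ell_{a'}-\ell_a\,w\,r_{a'}.
\]

For every non-reduced word, select one element $p\,r_a\,p'$ having it as leading word. By the claim and induction on $m$, the selected elements span $\huaR$. By triangularity with respect to length, they form a basis of $\tilde U$ together with the reduced words. Therefore the reduced words form a basis of $\tilde U/\huaR$.
\end{proof}

Define $\sigma:\bar K\to e_0Ue_0$ by
\[
\sigma(a)=\tau(a)e_0-t\nabla(a).
\]
Identity \eqref{eq:overlap} holds over any field and shows that $r_a=0$ in $U$. Thus $t\nabla(a)t\nabla(a')=\ell_a\nabla(a')$, which gives $\sigma(a)\sigma(a')=\sigma(aa')$. So for every representation $M$, the space $\h$ is a $\frkk$-module on which $u$ acts by $\alpha\mapsto Tu\cdot\alpha-\huaT\mu(u)\alpha$.

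\begin{cor}\label{cor:free}
If $\ch\bk=0$, then $Ue_0$ and $Ue_1$ are free right $G$-modules, and $Ue_0$ is a nonzero free right $\bar K$-module via $\sigma$.
\end{cor}
\begin{proof}
Let $Y$ be the set of words $b\,t\epsilon_1\cdots t\epsilon_m$ with $m\geq0$, $b\in Be_0$ and all $\epsilon_i\in\huaE$. By Theorem \ref{thm:basis},
\[
Ue_0=Ge_0\oplus E\oplus\bigoplus_{y\in Y}ytE,\qquad Ue_1=Ge_1\oplus\bigoplus_{y\in Y}ytG,
\]
and each summand is isomorphic to $G$ or $E$ as a right $G$-module. This proves the first statement. The reduced words in $Ue_0$ are the words $y$ and $yt\nabla(a)$ with $y\in Y$ and $a\in\huaA$. Moreover $y\sigma(a)=-yt\nabla(a)+y\tau(a)$, and $y\tau(a)$ is a combination of reduced words no longer than $y$. Hence the elements $y$ and $y\sigma(a)$ form a basis of $Ue_0$, that is, $Y$ is a basis over $\bar K$.
\end{proof}

\section{Cohomology of relative Rota-Baxter Lie algebras and the Ext functor}\label{sec:coh}

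In this section, we represent the cochain complex of Jiang and Sheng by a complex of projective $U$-modules and compute its homology. As a first application, we decide when the cohomology is an Ext functor.

We begin by recalling the complex from \cite{JS}. For $n\geq1$, put
\[
\frkC^n(A,M)=\Hom(\wedge^n\g,\h)\oplus\Hom(\wedge^{n-1}\g\otimes V,W)\oplus\Hom(\wedge^{n-1}V,\h),
\]
where the last summand is omitted for $n=1$, and put $\frkC^0(A,M)=0$. Write a cochain as $(f,\theta)$ with $f=(f_\h,f_W)$. The coboundary is $\huaD(f,\theta)=(\delta f,\partial\theta+h_Tf)$, with the following ingredients.
\begin{itemize}
\item Let $\g\ltimes V$ act on $\h\oplus W$, with $u\in V$ acting by $\mu(u)$ on $\h$ and by zero on $W$. View $f$ as an $n$-cochain of $\g\ltimes V$ that vanishes when two arguments lie in $V$. Then $\delta f$ is its Chevalley-Eilenberg coboundary.
\item $\partial$ is the Chevalley-Eilenberg coboundary of $\frkk$ with coefficients in $\h$.
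\item $h_Tf\in\Hom(\wedge^nV,\h)$ is given by
\begin{multline*}
(h_Tf)(v_1,\dots,v_n)=(-1)^nf_\h(Tv_1,\dots,Tv_n)\\
+\sum_{i=1}^n(-1)^{i+1}\huaT f_W(Tv_1,\dots,\widehat{Tv_i},\dots,Tv_n,v_i).
\end{multline*}
\end{itemize}
The map $(-1)^nh_T$ is the pullback along $\frkk\to\g\ltimes V$ followed by the $\frkk$-linear map $\alpha+\xi\mapsto\alpha-\huaT\xi$. So $\huaD^2=0$ over any field. The cohomology is denoted by $\huaH^n(A,M)$, and $\huaH^1(A,M)$ is the space of derivations of $A$ with values in $M$.

For $n\geq0$, define a projective left $U$-module by
\[
L_n=(Ue_0\otimes\wedge^{n+1}\g)\oplus(Ue_1\otimes\wedge^n\g\otimes V)\oplus(Ue_0\otimes\wedge^nV),
\]
where the last summand is omitted for $n=0$. Then $\Hom_U(L_n,M)=\frkC^{n+1}(A,M)$. Since $\huaD$ is natural in $M$, it is induced by a differential on $L$. Writing $\Ext$ also for the hyper-Ext of a complex, we obtain
\[
\huaH^{n+1}(A,M)=\Ext^n_U(L,M),\qquad \huaH^1(A,M)=\Hom_U(\Omega,M),\quad\text{where }\Omega=H_0(L).
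\]

Let $C=\bar K\otimes_K(K\otimes\wedge^\bullet\frkk)$, where $K\otimes\wedge^\bullet\frkk$ is the Chevalley-Eilenberg resolution of $\bk$, and let $P=Ue_0\otimes_{\bar K}C$. Then $\Hom_U(P,M)=(\Hom(\wedge^\bullet V,\h),\partial)$. Define maps $\Hom_U(P_n,M)\to\frkC^{n+1}(A,M)$ by $\theta\mapsto(0,\theta)$ for $n\geq1$, and for $n=0$ by
\begin{equation}\label{eq:q0}
\alpha\mapsto f^\alpha,\qquad f^\alpha_\h(x)=-x\cdot\alpha,\quad f^\alpha_W(v)=-\mu(v)\alpha.
\end{equation}
Since $\delta f^\alpha=0$ and $h_Tf^\alpha=\partial\alpha$, this is a cochain map. It is natural in $M$, so it comes from a chain map $q:L\to P$.

For $n\geq1$, put
\[
\Sigma_n=(N\otimes\wedge^nN)/\wedge^{n+1}N,
\]
where $z_0\wedge\cdots\wedge z_n$ is identified with $\sum_i(-1)^iz_i\otimes z_0\wedge\cdots\widehat{z_i}\cdots\wedge z_n$. The adjoint action of $\frkk$ on $N$ makes $\Sigma_n$ a $K/J$-module. If $z_1,\dots,z_n$ are linearly independent, then $z_1\otimes z_1\wedge\cdots\wedge z_n$ is nonzero in $\Sigma_n$. Hence $\Sigma_n\neq0$ if and only if $n\leq\dim N$.

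\begin{thm}\label{thm:homology}
Assume that $\ch\bk=0$. For every $n\geq1$, the map $q$ induces an isomorphism
\[
H_n(L)\cong H_n(P)\cong Ue_0\otimes_{\bar K}\Sigma_n.
\]
In particular, $H_n(L)\neq0$ if and only if $n\leq\dim\ker T$.
\end{thm}
\begin{proof}
We first compute $H_n(C)$. Let $\Lambda=S(N)/(N^2)=\bk\oplus N$. Since $K$ is free over $S(N)$ and $J^2=N^2K$, the algebra $\bar K=\Lambda\otimes_{S(N)}K$ is a free left $\Lambda$-module. Both $S(N)\otimes\wedge^\bullet N$ and $K\otimes\wedge^\bullet\frkk$ are free resolutions of $\bk$ over $S(N)$. Applying $\Lambda\otimes_{S(N)}-$, we see that the inclusion
\begin{equation}\label{eq:CN}
C^N:=\Lambda\otimes\wedge^\bullet N\longrightarrow C
\end{equation}
is a homotopy equivalence of complexes of $\Lambda$-modules. The differential of $C^N$ kills $N\otimes\wedge^nN$ and embeds $1\otimes\wedge^{n+1}N$ in $N\otimes\wedge^nN$ as above. Thus $H_n(C)\cong\Sigma_n$ for $n\geq1$.

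By the Cartan formula, the operator $a\otimes w\mapsto-au\otimes w+a\otimes\ad_uw$ on $C$ is null-homotopic for every $u\in\frkk$. So left multiplication by $u$ acts on homology as $a\otimes w\mapsto[u,a]\otimes w+a\otimes\ad_uw$. Hence $H_n(C)\cong\Sigma_n$ as left $\bar K$-modules. By Corollary \ref{cor:free}, $H_n(P)\cong Ue_0\otimes_{\bar K}\Sigma_n$, and this module is zero only if $\Sigma_n=0$.

Next, let $L'\subset L$ be the subcomplex formed by the first two summands. It has the subcomplex $Ue_0\otimes\wedge^{\bullet+1}\g$, whose homology in degree $n\geq1$ is $\Tor^G_{n+1}(Ue_0,\bk)$. The quotient is obtained by applying $Ue_1\otimes_G-$ to the standard free resolution $G\otimes\wedge^\bullet\g\otimes V$ of $V$, so its homology is $\Tor^G_n(Ue_1,V)$. By Corollary \ref{cor:free}, $H_n(L')=0$ for $n\geq1$. Now $q$ identifies $L/L'$ with $\cdots\to P_2\to P_1\to0$. The long exact sequence shows that $H_n(q)$ is bijective for $n\geq2$ and injective for $n=1$.

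Finally, $H_1(P)$ is generated by the classes of $\sigma(z)\otimes z'=-tz\otimes z'$ with $z,z'\in N$. On the third summand of $L_1$, the differential is $e_0\otimes v\mapsto-e_0\otimes Tv+t\otimes v$. Since $Tz'=0$, and $tzt=0$ by \eqref{eq:rel}, these generators are cycles of $L$. So $H_1(q)$ is surjective.
\end{proof}

For a chain complex $Q$ and $k\geq0$, let $Q_{[k]}$ be the quotient complex
\[
0\to Q_k/\im(Q_{k+1}\to Q_k)\to Q_{k-1}\to\cdots\to Q_0,
\]
and let $Q^{[k]}$ be the kernel of $Q\to Q_{[k]}$. They carry the homology of $Q$ in degrees $\leq k$ and $>k$ respectively. Over any field we have a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\Ext_U^{n-1}(L^{[k]},M)\to\Ext^n_U(L_{[k]},M)\xrightarrow{\gamma_{k,n}}\huaH^{n+1}(A,M)\to\Ext^n_U(L^{[k]},M)\to\cdots.
\end{equation}
Here $\Ext^n_U(L^{[k]},M)$ is zero for $n\leq k$ and equals $\Hom_U(H_{k+1}(L),M)$ for $n=k+1$. In particular, $\gamma_{k,k}$ is bijective and $\gamma_{k,k+1}$ is injective.

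\begin{pro}\label{pro:compare}
Assume that $\ch\bk=0$, and let $n>k\geq0$.
\begin{enumerate}
\item[\rm(i)] If $\dim N\leq k$, then $\gamma_{k,n}$ is bijective for every $M$.
\item[\rm(ii)] If $\dim N\geq n$, there is an $M$ with $\Ext^n_U(L_{[k]},M)=0$ and $\huaH^{n+1}(A,M)\neq0$.
\item[\rm(iii)] If $k<\dim N<n$, there is an $M$ with $\Ext^n_U(L_{[k]},M)\neq0$ and $\huaH^{n+1}(A,M)=0$.
\end{enumerate}
\end{pro}
\begin{proof}
(i) By Theorem \ref{thm:homology}, the complex $L^{[k]}$ is exact.

(ii) Let $M$ be an injective module containing $H_n(L)\neq0$. The two groups are $\Hom_U(H_n(L_{[k]}),M)=0$ and $\Hom_U(H_n(L),M)\neq0$.

(iii) Note that $n\geq2$. Let $M$ be the representation with $W=0$ and with $\h$ the injective $G$-module $\Hom_\bk(G,\bk)$. By \eqref{eq:q0}, the kernel of $q^*:\Hom_U(P,M)\to\Hom_U(L,M)$ is concentrated in degree zero, and the cohomology of its cokernel in degree $m\geq0$ is $H^{m+1}(\g,\h)=0$. So $\Ext^m_U(P,M)\cong\Ext^m_U(L,M)$ for $m\geq1$. By Theorem \ref{thm:homology}, $L^{[k]}\to P^{[k]}$ is a quasi-isomorphism. Apply the five lemma to \eqref{eq:les} and its analogue for $P$. Together with the flatness of $Ue_0$ over $\bar K$, this gives
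\[
\Ext^n_U(L_{[k]},M)\cong\Ext^n_U(P_{[k]},M)\cong\Ext^n_{\bar K}(C_{[k]},\h),\qquad
\huaH^{n+1}(A,M)\cong\Ext^n_{\bar K}(C,\h).
\]
The algebra $\bar K$ acts on $\h$ through $\tau$, and $G$ is a nonzero free right module over $K/J=\bk\otimes_\Lambda\bar K$. Hence $\h$ is a nonempty product of copies of the coinduced module $\Hom_\Lambda(\bar K,\bk)$. By Shapiro's lemma and \eqref{eq:CN}, the two groups are nonempty products of copies of $\Ext^n_\Lambda(C^N_{[k]},\bk)$ and of $\Ext^n_\Lambda(C^N,\bk)$ respectively.

The second of these is $(\wedge^nN)^*=0$. To compute the first, note that the kernel of $C^N_{k+1}\to C^N_k$ is $N\otimes\wedge^{k+1}N$. So a free resolution of $C^N_{[k]}$ is obtained by continuing $C^N_{k+1}\to\cdots\to C^N_0$ with the modules $\Lambda\otimes N^{\otimes j}\otimes\wedge^{k+1}N$ in degree $k+1+j$, for $j\geq1$, and the differentials $a\otimes z\otimes w\mapsto az\otimes w$. All differentials become zero under $\Hom_\Lambda(-,\bk)$. Therefore
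\[
\Ext^n_\Lambda(C^N_{[k]},\bk)=\big(N^{\otimes(n-k-1)}\otimes\wedge^{k+1}N\big)^*\neq0.\qedhere
\]
\end{proof}

The right derived functors of $\huaH^1(A,-)$ are the functors $\Ext^n_U(\Omega,-)$, and $\Omega=L_{[0]}$. Thus the case $k=0$ gives the following result.

\begin{thm}\label{thm:ext}
Assume that $\ch\bk=0$, and fix $n\geq1$. The map $\Ext^n_U(\Omega,M)\to\huaH^{n+1}(A,M)$ is bijective for every representation $M$ if and only if $T$ is injective.
\end{thm}

\section{Classification of crossed modules of relative Rota-Baxter Lie algebras}\label{sec:cm}

In this section, we work over an arbitrary field and classify crossed modules by the third cohomology group. For Lie algebras one can realize a $3$-cocycle by using the vanishing of cohomology on injective modules \cite{Wa}. By Theorem \ref{thm:homology}, this vanishing fails here in general, so we use free algebras instead.

Relative Rota-Baxter Lie algebras are defined by identities. Hence every pair of vector spaces generates a free one, and every $A$ is a quotient of a free one.

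\begin{thm}\label{thm:vanish}
If $F$ is a free relative Rota-Baxter Lie algebra, then $\huaH^n(F,M)=0$ for all $n\geq2$ and all representations $M$.
\end{thm}
\begin{proof}
Write $F=(\g,V,T)$ and use the previous notation for $F$. By \cite[Section 4]{JS}, whose proof is valid over any field, $\huaH^2(F,M)$ classifies abelian extensions of $F$ by $M$, with the split extension corresponding to zero. As $F$ is free, $\huaH^2(F,M)=0$ for all $M$.

{\bf Step 1.} Let $\h=0$ and let $W$ be any $\g$-module. Then $\huaH^{n+1}(F,M)=\Ext^n_G(V,W)$. This vanishes for $n=1$ and all $W$. So $V$ is projective, and it vanishes for all $n\geq1$.

{\bf Step 2.} Let $W=0$ and let $\h$ be any $\g$-module. Then $\frkC^{\bullet+1}(F,M)=\Hom_G(Q,\h)$. Here $Q$ is, up to signs, the mapping cone of the map of truncated Chevalley-Eilenberg complexes
\[
G\otimes\wedge^{\bullet+1}\frkk\longrightarrow G\otimes\wedge^{\bullet+1}\g
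\]
induced by $T$. Let $K^+$ and $G^+$ be the augmentation ideals. The source computes $\Tor^K_\bullet(G,K^+)$, and the target resolves $G^+$. Hence $H_1(Q)=\ker(G\otimes_KK^+\to G^+)$, and $H_n(Q)\cong\Tor^K_n(G,\bk)$ for all $n\geq1$. Since $G$ is a nonzero free module over $K/J=\bk\otimes_{S(N)}K$, the latter group is a nonempty direct sum of copies of $\Tor_n^{S(N)}(\bk,\bk)=\wedge^nN$.

For injective $\h$ we have $\Hom_G(H_1(Q),\h)=\huaH^2(F,M)=0$. So $H_1(Q)=0$, and therefore $N=0$. Thus $Q$ is a free resolution of $H_0(Q)$, and $\huaH^{n+1}(F,M)=\Ext^n_G(H_0(Q),\h)$. As in Step 1, the vanishing for $n=1$ and all $\h$ implies the vanishing for all $n\geq1$.

{\bf Step 3.} Since $\huaH^2(F,-)=0$, the functor $\huaH^1(F,-)$ is exact, so $\Omega$ is projective. It therefore suffices to prove that $H_m(L)=0$ for all $m\geq1$.

Grade $F$ so that the generators have degree one, the bracket and the action add degrees, and $T$ raises the degree by one. With $\deg t=1$, the algebra $U$ is non-negatively graded and $U_0=\bk e_0\oplus\bk e_1$. If we raise the degree of the summand $Ue_0\otimes\wedge^nV$ by $n$, then $L$ is a complex of non-negatively graded modules.

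Suppose that $m\geq1$ is minimal with $H_m(L)\neq0$. Let $S$ be the lowest nonzero homogeneous component of $H_m(L)$, regarded as a quotient module. Then $S=e_0S\oplus e_1S$ as a $U$-module, so $\huaH^{m+1}(F,S)=0$ by Steps 1 and 2. On the other hand, let $Z_m$ be the module of $m$-cycles. The sequence
\[
0\to Z_m\to L_m\to\cdots\to L_0\to\Omega\to0
\]
is exact, and it splits because $\Omega$ and the $L_i$ are projective. So the nonzero map $Z_m\to H_m(L)\to S$ extends to $L_m$. The extension is a cocycle, and it is not a coboundary since it is nonzero on $Z_m$. This is a contradiction.
\end{proof}

\begin{defi}
A {\bf crossed module} $d:X_1\to X_0$ consists of a relative Rota-Baxter Lie algebra $X_0=(\g_0,V_0,T_0)$, a representation $X_1=(\g_1,V_1,T_1,\mu_1)$ of $X_0$, and a homomorphism $d$ from $X_1$ to the adjoint representation, such that
\begin{equation}\label{eq:peiffer}
d\alpha\cdot\alpha=0,\qquad d\alpha\cdot\xi=\alpha\cdot d\xi,\quad\forall\alpha\in\g_1,\ \xi\in V_1.
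\end{equation}
A {\bf morphism} of crossed modules consists of a homomorphism $\phi_0:X_0\to X_0'$ and a homomorphism of $X_0$-representations $\phi_1:X_1\to X_1'$ with $d'\phi_1=\phi_0d$.
\end{defi}

If $\ch\bk\neq2$, these are the relative Rota-Baxter Lie $2$-algebras of \cite{Sh,JS} with $\mathfrak l_3=0$, $\rho_2=0$ and $T_2=0$. The image of $d$ is an ideal, and by \eqref{eq:peiffer} it acts trivially on $\ker d$. So $\ker d$ is a representation of the cokernel of $d$.

\begin{defi}
A {\bf crossed $2$-fold extension} of $A$ by $M$ is an exact sequence
\[
\huaX:\quad0\to M\to X_1\xrightarrow{d}X_0\xrightarrow{\pi}A\to0,
\]
where $d$ is a crossed module inducing the given structures on $A$ and $M$. {\bf Equivalence} is the equivalence relation generated by the morphisms that induce the identity on $A$ and $M$. The equivalence classes form $\Cr^2(A,M)$.
\end{defi}

Let $\pi:X_0\to A$ be a surjective homomorphism with kernel $R$, and view $M$ as a representation of $X_0$. Then $\pi^*$ identifies $\frkC^\bullet(A,M)$ with the cochains on $X_0$ that vanish whenever one argument lies in $R$. For $b=(\omega,\varpi,\chi)\in\frkC^2(X_0,M)$, define operations on $R\oplus M$ by
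\begin{equation}\label{eq:ops}
\begin{aligned}
x\cdot(y,\alpha)&=([x,y],\,x\cdot\alpha+\omega(x,y)),& x\cdot(v,\xi)&=(x\cdot v,\,x\cdot\xi+\varpi(x,v)),\\
(y,\alpha)\cdot u&=(y\cdot u,\,\alpha\cdot u+\varpi(y,u)),& T_1(v,\xi)&=(T_0v,\,\huaT\xi+\chi(v)),
\end{aligned}
\end{equation}
where $(x,u)\in X_0$, $(y,v)\in R$ and $(\alpha,\xi)\in M$.

\begin{lem}\label{lem:b}
The operations \eqref{eq:ops} define a representation of $X_0$ if and only if $\huaD b=\pi^*c$ for some $c\in\frkC^3(A,M)$. In this case $c$ is a cocycle, and the projection $R\oplus M\to R\subset X_0$ defines a crossed $2$-fold extension $\huaX(\pi,b)$. Every crossed $2$-fold extension ending with $\pi$ is isomorphic to some $\huaX(\pi,b)$.
\end{lem}
\begin{proof}
There are four axioms to check: the two $\g_0$-module identities, \eqref{rep1} and \eqref{rep2}. They hold on $M$ and modulo $M$. Evaluate them on $(y,0)$, $(v,0)$, $(y,0)$ and $(v,0)$ respectively. Up to sign, their defects are
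\begin{align*}
&x\cdot\omega(x',y)-x'\cdot\omega(x,y)+\omega(x,[x',y])-\omega(x',[x,y])-\omega([x,x'],y),\\
&x\cdot\varpi(x',v)-x'\cdot\varpi(x,v)+\varpi(x,x'\cdot v)-\varpi(x',x\cdot v)-\varpi([x,x'],v),\\
&x\cdot\varpi(y,u)+\mu(u)\omega(x,y)+\varpi(x,y\cdot u)-\varpi(y,x\cdot u)-\varpi([x,y],u),\\
&T_0u\cdot\chi(v)-\huaT\mu(u)\chi(v)-\chi([u,v]_{T_0})+\omega(T_0u,T_0v)+\huaT\varpi(T_0v,u)-\huaT\varpi(T_0u,v).
\end{align*}
Since $R$ acts trivially on $M$, these are the values of $\huaD b$ at $(x,x',y)$, $(x,x',v)$, $(x,y,u)$ and $(u,v)$. This proves the first statement. The cochain $c$ is a cocycle because $\pi^*$ is injective, and \eqref{eq:peiffer} is immediate from \eqref{eq:ops}.

Given $\huaX$, choose a linear retraction $r:X_1\to M$. For $(\alpha,\xi)\in X_1$, set
\begin{equation}\label{eq:adapted}
\begin{aligned}
\omega(x,d\alpha)&=r(x\cdot\alpha)-x\cdot r\alpha,&\varpi(x,d\xi)&=r(x\cdot\xi)-x\cdot r\xi,\\
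\varpi(d\alpha,u)&=r(\alpha\cdot u)-r\alpha\cdot u,&\chi(d\xi)&=r(T_1\xi)-\huaT r\xi.
\end{aligned}
\end{equation}
The right hand sides vanish for $(\alpha,\xi)\in M$, so they depend only on $d\alpha$ and $d\xi$. By \eqref{eq:peiffer}, $\omega(d\alpha,d\alpha)=0$, and the two prescriptions for $\varpi(d\alpha,d\xi)$ agree. Hence these partial maps extend to a cochain $b$, and $(d,r):X_1\to R\oplus M$ carries the operations of $X_1$ to \eqref{eq:ops}.
\end{proof}

For $\huaX\cong\huaX(\pi,b)$ with $\huaD b=\pi^*c$, define $\kappa_2(\huaX)=[c]\in\huaH^3(A,M)$. For a homomorphism of representations $\psi:M\to M'$, put $\psi_*\huaX=\huaX(\pi,\psi\circ b)$. Then $(\Id_R\oplus\psi,\Id)$ is a morphism $\huaX\to\psi_*\huaX$.

\begin{lem}\label{lem:natural}
If a morphism $(\phi_1,\phi_0):\huaX\to\huaX'$ induces the identity on $A$ and $\psi:M\to M'$ on the kernels, then $\kappa_2(\huaX')=\psi_*\kappa_2(\huaX)$. In particular, $\kappa_2$ is well defined on $\Cr^2(A,M)$.
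\end{lem}
\begin{proof}
Choose $r,b,c$ for $\huaX$ and $r',b',c'$ for $\huaX'$. The map $r'\phi_1-\psi r$ vanishes on $M$, so it equals $\lambda d$ for some $\lambda\in\frkC^1(X_0,M')$. By \eqref{eq:adapted}, the values of $\phi_0^*b'-\psi b$ at $(x,y)$, $(x,v)$, $(y,u)$ and $v$, where $(y,v)\in R$, are
\[
\lambda[x,y]-x\cdot\lambda y,\quad\lambda(x\cdot v)-x\cdot\lambda v,\quad\lambda(y\cdot u)-\lambda y\cdot u,\quad\lambda T_0v-\huaT\lambda v.
\]
These are the values of $-\huaD\lambda$. So $\phi_0^*b'-\psi b+\huaD\lambda=\pi^*e$ with $e\in\frkC^2(A,M')$. Applying $\huaD$ gives $c'-\psi c=\huaD e$. The case of the identity morphism shows that $[c]$ is independent of all choices.
\end{proof}

\begin{thm}\label{thm:H3}
For every relative Rota-Baxter Lie algebra $A$ and every representation $M$, the map $\kappa_2:\Cr^2(A,M)\to\huaH^3(A,M)$ is bijective.
\end{thm}
\begin{proof}
Fix a surjection $\pi_F:F\to A$ with $F$ free. If $c$ is a $3$-cocycle on $A$, then $\pi_F^*c=\huaD b$ for some $b$ by Theorem \ref{thm:vanish}, and $\kappa_2(\huaX(\pi_F,b))=[c]$. So $\kappa_2$ is surjective.

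Given $\huaX(\pi,b)$, lift $\pi_F$ to a homomorphism $\phi:F\to X_0$. Then $(\phi\oplus\Id_M,\phi)$ is a morphism $\huaX(\pi_F,\phi^*b)\to\huaX(\pi,b)$. For injectivity it therefore suffices to compare $\huaX(\pi_F,b)$ and $\huaX(\pi_F,b')$ when the corresponding cocycles satisfy $c-c'=\huaD e$. In this case $b-b'-\pi_F^*e$ is a $2$-cocycle on $F$, hence equal to some $\huaD\lambda$. The cochain $\pi_F^*e$ does not contribute to \eqref{eq:ops}. So $(y,\alpha)\mapsto(y,\alpha+\lambda y)$, $(v,\xi)\mapsto(v,\xi+\lambda v)$ is an isomorphism $\huaX(\pi_F,b)\to\huaX(\pi_F,b')$.
\end{proof}

\section{Classification of crossed \texorpdfstring{$n$}{n}-fold extensions of relative Rota-Baxter Lie algebras}\label{sec:ce}

In this section, we classify crossed $n$-fold extensions for $n\geq3$ and compare the answer with the cohomology groups. The definition follows the one for Lie algebras in \cite{Das}.

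\begin{defi}
Let $n\geq3$. A {\bf crossed $n$-fold extension} of $A$ by $M$ is an exact sequence
\[
\huaX:\quad0\to M\to X_{n-1}\to\cdots\to X_2\to X_1\xrightarrow{d}X_0\to A\to0,
\]
where $d$ is a crossed module with cokernel $A$, and
\begin{equation}\label{eq:tail}
0\to M\to X_{n-1}\to\cdots\to X_2\to\ker d\to0
\end{equation}
is an exact sequence of representations of $A$. A {\bf morphism} is a map of sequences which is the identity on $A$ and $M$, a morphism of crossed modules on $X_1\to X_0$, and a homomorphism of representations on each $X_i$ with $i\geq2$. The classes of the equivalence relation generated by morphisms form $\Cr^n(A,M)$.
\end{defi}

Thus $\huaX$ is the splice of \eqref{eq:tail} with a crossed $2$-fold extension $\huaX^{(2)}$ of $A$ by $\ker d$. We identify $\huaH^3(A,-)$ with $\Ext^2_U(L_{[2]},-)$ by means of $\gamma_{2,2}$. Applying the iterated connecting homomorphisms of \eqref{eq:tail} to $\kappa_2(\huaX^{(2)})$, we obtain classes
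\[
\tilde\kappa_n(\huaX)\in\Ext^n_U(L_{[2]},M),\qquad\kappa_n(\huaX)=\gamma_{2,n}\tilde\kappa_n(\huaX)\in\huaH^{n+1}(A,M).
\]
By Lemma \ref{lem:natural} and the naturality of connecting homomorphisms, they depend only on the equivalence class of $\huaX$.

\begin{thm}\label{thm:crossed}
Over any field and for all $n\geq3$, the map $\tilde\kappa_n:\Cr^n(A,M)\to\Ext^n_U(L_{[2]},M)$ is bijective.
\end{thm}
\begin{proof}
Fix an exact sequence of representations
\[
\huaI:\quad0\to M\to I^0\to\cdots\to I^{n-3}\xrightarrow{p}Z\to0
\]
with all $I^j$ injective, and write $I=I^{n-3}$. For $m\geq3$, we have $\Ext^m_U(L_{[2]},I^j)=\Hom_U(H_m(L_{[2]}),I^j)=0$. So the iterated connecting homomorphism
\[
\Delta:\huaH^3(A,Z)\to\Ext^n_U(L_{[2]},M)
\]
is surjective with kernel $p_*\huaH^3(A,I)$.

For $c\in\huaH^3(A,Z)$, let $\huaX_c$ be the splice of $\huaI$ with a crossed $2$-fold extension of class $c$. By Theorem \ref{thm:H3}, it exists and its equivalence class depends only on $c$. Since $\tilde\kappa_n(\huaX_c)=\Delta c$, the map $\tilde\kappa_n$ is surjective.

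Let $\huaX$ be any crossed $n$-fold extension. As the $I^j$ are injective, $\Id_M$ extends to a map from \eqref{eq:tail} to $\huaI$, ending with some $\psi:\ker d\to Z$. Together with $\huaX^{(2)}\to\psi_*\huaX^{(2)}$, it gives a morphism from $\huaX$ to some $\huaX_c$. It remains to show that $\huaX_c$ and $\huaX_{c+p_*e}$ are equivalent for all $e\in\huaH^3(A,I)$.

Let $\huaI'$ be obtained from $\huaI$ by replacing $p$ with $p\oplus\Id:I\oplus I\to Z\oplus I$, the preceding term being mapped into the first summand. Let $\huaY$ be the splice of $\huaI'$ with a crossed $2$-fold extension of class $(c,e)\in\huaH^3(A,Z\oplus I)$. For $\varepsilon=0,1$, the maps $(i,i')\mapsto i+\varepsilon i'$ and $(z,i')\mapsto z+\varepsilon p(i')$, with the identity elsewhere, form a map $\huaI'\to\huaI$. As in the previous paragraph, it yields a morphism $\huaY\to\huaX_{c+\varepsilon p_*e}$. Hence both extensions are equivalent to $\huaY$.
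\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
Let $A=(\g,V,T)$ be a relative Rota-Baxter Lie algebra over a field of characteristic zero. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] $\dim\ker T\leq2$.
\item[\rm(ii)] The map $\kappa_n:\Cr^n(A,M)\to\huaH^{n+1}(A,M)$ is bijective for all $n\geq2$ and all representations $M$.
\item[\rm(iii)] There is an $n\geq3$ such that, for every representation $M$, some bijection between $\Cr^n(A,M)$ and $\huaH^{n+1}(A,M)$ exists.
\end{enumerate}
More precisely, if $3\leq n\leq\dim\ker T$, there is an $M$ for which $\Cr^n(A,M)$ has one element and $\huaH^{n+1}(A,M)\neq0$. If $3\leq\dim\ker T<n$, there is an $M$ for which $\Cr^n(A,M)$ has more than one element and $\huaH^{n+1}(A,M)=0$.
\end{thm}
\begin{proof}
Assume (i). The map $\kappa_2$ is bijective by Theorem \ref{thm:H3}. For $n\geq3$, the map $\kappa_n=\gamma_{2,n}\tilde\kappa_n$ is bijective by Theorem \ref{thm:crossed} and Proposition \ref{pro:compare}(i) with $k=2$. So (ii) holds, and (ii) clearly implies (iii). The last two statements follow from Theorem \ref{thm:crossed} and parts (ii) and (iii) of Proposition \ref{pro:compare} with $k=2$. Together they show that (iii) implies (i).
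\end{proof}

In the first degree in which the classification can fail, the failure is measured by an explicit map. We give $\Cr^n(A,M)$ the vector space structure provided by Theorem \ref{thm:crossed}.

\begin{thm}\label{thm:H4}
Assume that $\ch\bk=0$. For every $A$ and $M$ there is an exact sequence
\[
0\to\Cr^3(A,M)\xrightarrow{\kappa_3}\huaH^4(A,M)\xrightarrow{o}\Hom_\frkk(\Sigma_3,\h)\to\Cr^4(A,M)\xrightarrow{\kappa_4}\huaH^5(A,M).
\]
The class of a $4$-cocycle $(f,\theta)$ comes from a crossed $3$-fold extension if and only if
\begin{equation}\label{eq:obs}
\huaT\mu(z_0)\theta(z_1,z_2,z_3)=0,\quad\forall z_0,z_1,z_2,z_3\in\ker T.
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{thm:homology}, $\Ext^3_U(L^{[2]},M)=\Hom_U(H_3(L),M)=\Hom_\frkk(\Sigma_3,\h)$. So the sequence is \eqref{eq:les} for $k=2$, and $o$ restricts a cocycle $L_3\to M$ to the cycles. The element $-tz_0\otimes z_1\wedge z_2\wedge z_3$ of the third summand of $L_3$ is a cycle of $P$. It is also a cycle of $L$, because every term of $(h_Tf')(z_1,z_2,z_3)$, for any $f'$, contains some $Tz_i=0$. Its class corresponds to $z_0\otimes z_1\wedge z_2\wedge z_3\in\Sigma_3$, and the value of $(f,\theta)$ on it is $-\huaT\mu(z_0)\theta(z_1,z_2,z_3)$. Hence $o[(f,\theta)]=0$ if and only if \eqref{eq:obs} holds.
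\end{proof}

\begin{ex}
Let $\g=0$ and let $V$ have a basis $z_1,z_2,z_3$. Let $\h=\bk\alpha\oplus\bk\beta$ and $W=\bk\xi$, with $\huaT\xi=\beta$, $\mu(z_1)\alpha=\xi$, and all other values of $\mu$ on basis elements zero. Since $\mu(u)\huaT=0$ for all $u$, this is a representation. The $4$-cochain given by $\theta(z_1,z_2,z_3)=\alpha$ is a cocycle because $\frkC^5(A,M)=0$. As $\huaT\mu(z_1)\alpha=\beta$, its class is realized by no crossed extension.
\end{ex}

\begin{ex}
Let $\dim\g<\infty$ and let $r\in\wedge^2\g$ solve the classical Yang-Baxter equation, so that $(\g,\g^*,r^\sharp)$ is a relative Rota-Baxter Lie algebra \cite{Ku}. In characteristic zero, its cohomology classifies all crossed extensions if and only if $\operatorname{rank}r\geq\dim\g-2$. This holds for $r=h\wedge e$ in $\mathfrak{sl}_2$, although by Theorem \ref{thm:ext} the cohomology is then not the derived functor of derivations. For the same $r$ regarded in $\mathfrak{sl}_3$, the classification fails for every $n\geq3$.
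\end{ex}

\section{Crossed extensions of Rota-Baxter Lie algebras}\label{sec:RB}

In this section, we carry the preceding results over to Rota-Baxter Lie algebras. Theorems \ref{thm:H3} and \ref{thm:crossed} hold without change, while the criteria in terms of $\ker T$ are proved under an extra hypothesis.

A {\bf Rota-Baxter Lie algebra} is a pair $A=(\g,T)$ such that $(\g,\g,T)$, with the adjoint action, is a relative Rota-Baxter Lie algebra. Following \cite[Section 6]{JS}, a representation is a pair $M=(W,\huaT)$ such that $(W,W,\huaT,\mu)$, with $\mu(x)\xi=x\cdot\xi$, is a representation of $(\g,\g,T)$. The cohomology $\huaH^n_{\rm RB}(A,M)$ is that of the subcomplex defined by $f_W=f_\h$. A crossed module is a homomorphism $d$ from a representation to the adjoint representation with $d\alpha\cdot\alpha=0$, and $\Cr^n_{\rm RB}(A,M)$ is defined as before.

Representations are the left modules over the algebra $U$ obtained from $G$ by adjoining $t$ subject to \eqref{eq:rel}. The cochain complex is represented by
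\[
L_n=(U\otimes\wedge^{n+1}\g)\oplus(U\otimes\wedge^n\g),
\]
with the second summand omitted for $n=0$. We take $\frkk$, $N$, $\bar K$ and $\tau$ from $(\g,\g,T)$. Let $\nabla_{\rm RB}:\bar K\to G$ be the composite of $\nabla$ with the multiplication $E=G\otimes\g\to G$, which is a map of $G$-bimodules.

\begin{defi}
The operator $T$ is {\bf nonresonant} if $\nabla_{\rm RB}$ is injective on $\bar K^+$.
\end{defi}

\begin{ex}
Let $\ch\bk=0$, $\dim\g<\infty$ and $\g=\ker T\oplus\im T$. Suppose that the nonzero eigenvalues $\lambda_i$ of $T$ in an algebraic closure satisfy $\sum_im_i/\lambda_i\neq0$ for all non-negative integers $m_i$ that are not all zero. Then $T$ is nonresonant. Indeed, on PBW symbols $\nabla_{\rm RB}$ sends $f\in S(\im T)$ to $\eta(S(T)f)$, and $fz$ with $z\in N$ to $(S(T)f)z$. Here $\eta$ is the derivation of $S(\im T)$ extending $(T|_{\im T})^{-1}$, and its eigenvalues in positive degree are the above sums. This covers $T=0$, as well as the inverse of the degree derivation of a finite-dimensional positively graded Lie algebra.
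\end{ex}

\begin{thm}
Let $A=(\g,T)$ be a Rota-Baxter Lie algebra.
\begin{enumerate}
\item[\rm(i)] Over any field, $\Cr^2_{\rm RB}(A,M)\cong\huaH^3_{\rm RB}(A,M)$, and $\Cr^n_{\rm RB}(A,M)\cong\Ext^n_U(L_{[2]},M)$ for $n\geq3$.
\item[\rm(ii)] Assume that $\ch\bk=0$ and that $T$ is nonresonant. For fixed $n\geq3$, we have $\Cr^n_{\rm RB}(A,M)\cong\huaH^{n+1}_{\rm RB}(A,M)$ for all $M$ if and only if $\dim\ker T\leq2$. For fixed $n\geq1$, we have $\Ext^n_U(H_0(L),M)\cong\huaH^{n+1}_{\rm RB}(A,M)$ for all $M$ if and only if $T$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
We list the changes to be made in the earlier proofs.

(i) For a free Rota-Baxter Lie algebra, $\huaH^2_{\rm RB}$ vanishes because it classifies abelian extensions \cite[Section 6]{JS}. Any $\g$-module $W$ is a representation with $\huaT=0$, and its cochain complex is the complex $\Hom_G(Q,W)$ of Step 2 in the proof of Theorem \ref{thm:vanish}. So that step applies. In Step 3 we have $U_0=\bk$ and $t$ acts by zero on $S$, so Step 1 is not needed. This proves the vanishing theorem. In Lemmas \ref{lem:b} and \ref{lem:natural}, a $2$-cochain is now a pair $(\omega,\chi)$. We keep only the first and the last formula in \eqref{eq:ops}, in \eqref{eq:adapted} and in the list of defects. The proofs of Theorems \ref{thm:H3} and \ref{thm:crossed} are then unchanged.

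(ii) Put $B=E=G$ and $e_0=e_1=1$, and replace $\nabla$ by $\nabla_{\rm RB}$. Use the basis $\nabla_{\rm RB}(\huaA)\sqcup\huaE$ of $G$ for all entries of a word. The proof of Theorem \ref{thm:basis} uses only the product rule for $\nabla$ and its injectivity on $\bar K^+$, which is now the hypothesis. As in Corollary \ref{cor:free}, it follows that $U=G\oplus\bigoplus_{y\in Y}ytG$ is free over $G$ and over $\bar K$. In the proof of Theorem \ref{thm:homology}, the subcomplex $L'$ is just $U\otimes\wedge^{\bullet+1}\g$, and the cochain \eqref{eq:q0} satisfies $f_W=f_\h$. In Proposition \ref{pro:compare}(iii), we take $W=\Hom_\bk(G,\bk)$ with $\huaT=0$. With these changes Proposition \ref{pro:compare} holds. Its cases $k=2$ and $k=0$, together with (i), give the two statements.
\end{proof}

\begin{rmk}
Resonant operators exist. If $\g$ is abelian with basis $x,y$, and $Tx=x$, $Ty=-y$, then $\nabla_{\rm RB}(xy)=0$. Likewise Lemma \ref{lem:inj} can fail in characteristic $p$, since $\nabla(u^p)=0$ when $\g$ acts trivially on $V$. We do not know the analogue of Theorem \ref{thm:main} in these two situations.
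\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM} H.-J. Baues and E. G. Minian, Crossed extensions of algebras and Hochschild cohomology. \emph{Homology Homotopy Appl.} 4 (2002), 63--82.

\bibitem{BMR} H.-J. Baues, E. G. Minian and B. Richter, Crossed modules over operads and operadic cohomology. \emph{$K$-Theory} 31 (2004), 39--69.

\bibitem{Ba} G. Baxter, An analytic problem whose solution follows from a simple algebraic identity. \emph{Pacific J. Math.} 10 (1960), 731--742.

\bibitem{Be} G. M. Bergman, The diamond lemma for ring theory. \emph{Adv. Math.} 29 (1978), 178--218.

\bibitem{CWZ} J. Chen, K. Wang and G. Zhou, Deformations and homotopy theory of Rota-Baxter Lie algebras. arXiv:2608.17790.

\bibitem{Das} A. Das, Crossed extensions of Lie algebras. arXiv:1812.10680.

\bibitem{DHM} A. Das, S. K. Hazra and S. K. Mishra, Non-abelian extensions of Rota-Baxter Lie algebras and inducibility of automorphisms. arXiv:2204.01060.

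\bibitem{GGQ} X. Gao, L. Guo and L. Qiao, Rota-Baxter modules toward derived functors. arXiv:1709.04578.

\bibitem{GL} L. Guo and Z. Lin, Representations and modules of Rota-Baxter algebras. \emph{Asian J. Math.} 25 (2021).

\bibitem{Ho} D. F. Holt, An interpretation of the cohomology groups $H^n(G,M)$. \emph{J. Algebra} 60 (1979), 307--320.

\bibitem{Hu} J. Huebschmann, Crossed $n$-fold extensions of groups and cohomology. \emph{Comment. Math. Helv.} 55 (1980), 302--314.

\bibitem{JS} J. Jiang and Y. Sheng, Representations and cohomologies of relative Rota-Baxter Lie algebras and applications. \emph{J. Algebra} 602 (2022), 637--670. arXiv:2108.08294.

\bibitem{KL} C. Kassel and J.-L. Loday, Extensions centrales d'alg\`ebres de Lie. \emph{Ann. Inst. Fourier} 32 (1982), 119--142.

\bibitem{Ku} B. A. Kupershmidt, What a classical $r$-matrix really is. \emph{J. Nonlinear Math. Phys.} 6 (1999), 448--488.

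\bibitem{LW} H. Lang and S. Wang, Relative Rota-Baxter operators and crossed homomorphisms on Lie 2-groups. arXiv:2602.02041.

\bibitem{LST} A. Lazarev, Y. Sheng and R. Tang, Deformations and homotopy theory of relative Rota-Baxter Lie algebras. \emph{Comm. Math. Phys.} 383 (2021), 595--631.

\bibitem{Mi} J. Mill\`es, Andr\'e-Quillen cohomology of algebras over an operad. \emph{Adv. Math.} 226 (2011), 5120--5164.

\bibitem{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix? \emph{Funct. Anal. Appl.} 17 (1983), 259--272.

\bibitem{Sh} Y. Sheng, Categorification of pre-Lie algebras and solutions of 2-graded classical Yang-Baxter equations. \emph{Theory Appl. Categ.} 34 (2019), 269--294.

\bibitem{SZ} Q. Sun and Q. Zhu, Non-abelian extensions of relative Rota-Baxter Lie algebras and Wells type exact sequences. arXiv:2404.02752.

\bibitem{Wa} F. Wagemann, On Lie algebra crossed modules. \emph{Comm. Algebra} 34 (2006), 1699--1722.

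\bibitem{WZ} K. Wang and G. Zhou, The minimal model of Rota-Baxter operad with arbitrary weight. arXiv:2203.02960.

\bibitem{We} C. A. Weibel, \emph{An Introduction to Homological Algebra}. Cambridge University Press, 1994.

\bibitem{ZL} S. Zhang and J. Liu, On Rota-Baxter Lie 2-algebras. \emph{Theory Appl. Categ.} 39 (2023).

\end{thebibliography}

\end{document}
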